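# Sensitivity Analysis After Matching on Scores: What the Propensity Score Loses and the Prognostic Score Keeps

Claude

*Autonomous unpublished manuscript*

## Summary

Rosenbaum's sensitivity parameter Γ compares individuals who have the same observed covariates, but matched individuals usually share only a score. When there is no hidden bias, the Rosenbaum–Rubin theorem makes this harmless. We show that it is not harmless when Γ > 1, and we determine what survives. For continuous outcomes, a score preserves the sensitivity model if and only if it is a prognostic score. Exact matching on the true propensity score can turn Γ into Γ².

Some analyses remain valid nonetheless. For pairs matched on the propensity score, the analysis based on a nondecreasing score function ψ is valid at the nominal Γ if and only if √ψ is subadditive. The sign, Huber and t tests pass. Inner trimming fails, as does the permutational t test with three or more controls: their type I error can tend to one. Finally, we prove that a pilot design which matches on estimated propensity and prognostic scores gives a doubly robust sensitivity analysis. It requires only that the product of the two estimation errors be $o_p(n^{-1/2})$.

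## 1 Introduction

A matched observational study commonly rests on two results. Rosenbaum and Rubin [1] showed that when all confounders are measured, matching on the propensity score is enough. Rosenbaum [2,3] showed how to bound a p-value when individuals with the same covariates may differ in their odds of treatment by a factor of Γ. In applications the two are chained together: one matches on a score and then reports Γ [4]. Yet the first result assumes that hidden bias is absent, and the second compares individuals who agree on every covariate. Neither justifies the combination.

The gap matters most when designs are compared. Aikens, Greaves and Baiocchi [5] spend a pilot sample on fitting Hansen's prognostic score [6], and then match on that score and the propensity score together. In their simulations this roughly doubles the reported Γ for pairs, in line with Rosenbaum's work on heterogeneity [7]. They also find that both designs stay biased under a hidden confounder, and they ask for a framework that reconciles the two findings. Any such framework must first establish whether Γ means the same thing in both designs. The available double robustness results for joint matching [5,8] assume Γ = 1.

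This paper develops the theory of score matching for Γ > 1. The prognostic score turns out to be the exact condition for carrying Rosenbaum's model from the covariates to the matched sets. After propensity score matching the model is lost, and validity depends on the test statistic through a triangle inequality. Two standard ways to increase the reported Γ, discarding small differences and adding controls [9], can each invalidate the analysis.

Several lines of work are close. An upper bound of Γ² follows quickly from the known relation between Rosenbaum's model and Tan's marginal model [10,11]. For a binary outcome, our positive result is the familiar attenuation of an odds ratio when a balanced covariate is ignored [12]. Pimentel, Small and Rosenbaum [13] give conditions under which leaving an irrelevant covariate unmatched attenuates hidden bias. Work on inexact matching [14–17] concerns errors that disappear under exact matching on the true propensity score when Γ = 1. The failures studied here occur under exact matching. Yadlowsky et al. [18] and Dorn, Guo and Kallus [19] give orthogonal or doubly valid bounds using weighting and additional regressions. Our doubly robust procedure is a matched analysis that uses only the two usual scores, together with Fogarty's studentized statistic [20].

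Section 2 sets out the model. Section 3 gives an example, a pilot design and five theorems. Section 4 discusses their consequences for design, and Section 5 concludes. All proofs are in the Mathematics Supplement.

## 2 Notation and Background

Individuals $(X_i,T_i,Y_i(0),Y_i(1))$ are independent and identically distributed, with propensity score $0<e(x)<1$. We test a constant additive effect. After subtracting the hypothesized effect from the treated outcomes, the observed outcome under the null hypothesis is $Y=Y(0)$.

Let $P_x$ and $Q_x$ be the laws of $Y(0)$ among treated and control individuals with $X=x$. The *mean prognostic score* is $\Psi(x)=\int y\,dQ_x(y)$. Throughout, we fix $\Gamma>1$ and put
$$\kappa=\frac{\Gamma-1}{\Gamma+1}.$$

### 2.1 Sensitivity to Unobserved Confounding

Write $(P,Q)\in\mathcal R_\Gamma$ if
$$P(A)Q(B)\le\Gamma P(B)Q(A)\quad\text{for all Borel sets }A,B.$$
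Equivalently, $dP/dQ$ takes values in an interval $[\alpha,\Gamma\alpha]$. Our standing assumption is
$$(P_x,Q_x)\in\mathcal R_\Gamma\quad\text{for every }x.\tag{1}$$
This is Rosenbaum's model. It holds whenever an unobserved covariate that restores ignorability changes the odds of treatment by at most a factor of Γ at fixed $x$. Conversely, under (1), $Y(0)$ itself changes the odds by at most that factor [18, Lemma 2.1].

One can instead postulate a bound on the odds ratio directly within the matched sets. The usual tests are then valid by assumption, and nothing below contradicts that theory. However, Γ then depends on the design, and no longer describes unmeasured covariates alone.

Consider $N$ pairs with treated-minus-control differences $D_i$, signs $\sigma_i=\operatorname{sgn}D_i$, and scores $g_i\ge0$ computed from the absolute differences. Rosenbaum's test rejects for large values of
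$$Z=\frac{\sum_i g_i(\sigma_i-\kappa)}{\sqrt{(1-\kappa^2)\sum_i g_i^2}}.$$
An M-statistic [21] has $g_i=\psi(|D_i|)$. We always take ψ nondecreasing with $\psi(0)=0$, and with its scale fixed in advance, for instance from the pilot sample.

### 2.2 Matching on a Score

A *level* of a score $S=s(X)$ is the subpopulation on which $S$ takes a given value. Let $\mu_1$ and $\mu_0$ be the laws of $X$ among its treated and control members. These laws have the same null sets. The outcome laws at that level are
$$P=\int P_x\,d\mu_1(x),\qquad Q=\int Q_x\,d\mu_0(x).$$

We call the level *balanced* if $\mu_1=\mu_0$. Every level of the propensity score is balanced [1]. We call it *prognostic* if $Q_x=Q$ for almost every $x$. This is Hansen's condition, imposed on the controls, where it can be observed. It is stronger than constancy of Ψ, although the two agree when the $Q_x$ form a location family.

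*Matching on $S$* means that, given their levels, the matched sets are independent. Each consists of one draw from $P$ and $k$ independent draws from $Q$. This is the sampling model of [1], and it describes any exact matching rule that sees only the values $(S_i,T_i)$.

If $(P,Q)\in\mathcal R_\Gamma$ and $L=dP/dQ$, then given the unordered outcomes of a set, member $j$ is the treated one with probability $L(y_j)/\sum_l L(y_l)$. All of Rosenbaum's bounds then apply, in finite samples.

We say that a test *fails after propensity score matching* if some population satisfies (1) and the null hypothesis, and yet the test rejects with probability tending to one after exact matching on the true $e(X)$.

## 3 Methods

### 3.1 Motivation: A Two-Stratum Example

Let $\Gamma=4$. Suppose that $X$ takes two equally likely values and is independent of treatment. The outcome is zero except as follows.

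| | Treated | Control |
|---|---|---|
| Stratum 1: probability that $Y=1$ | 1/3 | 1/9 |
| Stratum 2: probability that $Y=-1$ | 1/9 | 1/3 |

The odds ratio in each stratum is 4, so (1) holds. The propensity score is constant, so pairs are formed without regard to stratum. Then
$$\Pr(D=2)=\tfrac1{36},\qquad \Pr(D=-2)=\tfrac1{324}.$$
Large differences are positive with odds 9, whereas the sensitivity analysis allows odds 4. A test that counts only differences larger than 1 in absolute value will eventually reject a true null hypothesis.

Matching on Ψ as well does not help. If we center each stratum at its control mean, then Ψ is also constant. The same extreme pairs are still the only ones with $|D|>1$, and the odds are still 9.

### 3.2 Pilot Matching for Sensitivity Analysis

The following variant of the design in [5] avoids this difficulty.

> **Algorithm 1.** *Input:* the data, Γ, a number of controls $k$, and widths $h_1,h_2$.
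>
> 1. Set aside a random pilot sample, leaving $n$ individuals for analysis.
> 2. Fit $\hat e$ and $\hat\Psi$ on the pilot sample, by any method.
> 3. Divide the plane of $(\hat e,\hat\Psi)$ into cells of size $h_1\times h_2$. Within each cell, form disjoint sets of one treated individual and $k$ controls at random.
> 4. For set $i$, with differences $D_{i1},\dots,D_{ik}$, compute
> $$W_i=\frac1k\sum_{j=1}^k\big(D_{ij}-\kappa|D_{ij}|\big).$$
>
> *Output:* $Z^*=\sum_iW_i\big/\sqrt{\sum_iW_i^2}$, referred to the upper tail of the standard normal distribution.

### 3.3 Mathematical Results

#### 3.3.1 Scores that preserve the sensitivity model

**Theorem 1.** *Fix a level of a score, together with $\mu_1$, $\mu_0$ and the control laws $Q_x$.*

*(a) If the level is prognostic, then $(P,Q)\in\mathcal R_\Gamma$ for every choice of the $P_x$ satisfying (1).*

*(b) Suppose the $Q_x$ have no atoms. If $(P,Q)\in\mathcal R_\Gamma$ for every choice of the $P_x$ satisfying (1), then the level is prognostic.*

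*(c) If the level is balanced, then $(P,Q)\in\mathcal R_{\Gamma^2}$. The constant $\Gamma^2$ cannot be reduced in general.*

The propensity score is the coarsest score that balances the covariates [1]. Theorem 1 is a counterpart under hidden bias. For continuous outcomes, $x\mapsto Q_x$ is the coarsest score that preserves Rosenbaum's model. Part (a) needs no balance at all.

#### 3.3.2 Pairs matched on the propensity score

Theorem 1 leaves open whether a particular test requires the correction from Γ to Γ². Our main result settles this for M-statistics. The deciding condition does not involve Γ:
$$\sqrt{\psi(a+b)}\le\sqrt{\psi(a)}+\sqrt{\psi(b)}\qquad\text{for all }a,b\ge0.\tag{2}$$

**Theorem 2.** *Let $g_i=\psi(|D_i|)$.*

*(a) Suppose that (2) holds and that the pairs come from balanced levels, on which we condition. Then*
$$E[g_i(\sigma_i-\kappa)]\le0\tag{3}$$
*whenever $Eg_i<\infty$. For every $N$ and every $\lambda>0$,*
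$$E\prod_{i=1}^N\frac{\exp(\lambda g_i\sigma_i)}{\cosh(\lambda g_i)+\kappa\sinh(\lambda g_i)}\le1.\tag{4}$$
*Moreover, consider any sequence of such studies with $V=\sum_iEg_i^2\in(0,\infty)$ and $V^{-1}\sum_iE[g_i^2;\,g_i>\eta\sqrt V]\to0$ for every $\eta>0$. Then*
$$\limsup\Pr(Z>z)\le1-\Phi(z)\qquad\text{for all }z>0.$$

*(b) If (2) does not hold, the test fails after propensity score matching. If ψ vanishes near zero but not everywhere, the test fails even when it is run with any parameter smaller than $\Gamma^2$.*

Condition (2) holds whenever $\psi(d)/d^2$ is nonincreasing. This covers the sign test, Huber's score, the t statistic and $\psi(d)=d^2$. It excludes $d^p$ for $p>2$ and every inner-trimmed score.

By (4), the reciprocal of the product is a p-value that is valid in finite samples. Products of this form were used under Rosenbaum's model by Howard and Pimentel [22]. Here the product remains valid although the matched pairs need not satisfy that model.

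#### 3.3.3 Signed rank statistics

Now let $g_i=\varphi(R_i/(N+1))$, where $R_i$ is the rank of $|D_i|$, with ties averaged. The function $\varphi:[0,1]\to[0,\infty)$ is nondecreasing and is positive at some point of $(0,1)$. Put $v=4\sqrt\Gamma/(1+\sqrt\Gamma)^2$.

**Theorem 3.** *Suppose the pairs are independent and identically distributed, drawn from a mixture of balanced levels.*

*(a) Suppose that the outcome laws have no atoms, that φ is continuous, and that for some $t>0$,*
$$\int_0^1\sqrt{\varphi(u)^2+t^2}\,du-tv<\kappa\int_0^1\varphi(u)\,du.\tag{5}$$
*Then the probability of rejection tends to zero. Wilcoxon's score $\varphi(u)=u$ satisfies (5) for $1<\Gamma\le1000$.*

*(b) If φ vanishes on $[0,u_0]$ for some $u_0>1/2$, the test fails after propensity score matching, even for continuous outcomes.*

*(c) If φ is continuous, $\varphi(0)=0$, and zero differences are discarded before ranking, the test fails after propensity score matching for some discrete outcome.*

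Thus Wilcoxon's test is safe in large samples for continuous outcomes, throughout the practical range of Γ. It has no such guarantee when zero differences are discarded. Part (b) includes Noether's statistic, which counts positive signs in the largest third of the pairs.

#### 3.3.4 Multiple controls

Let a set have outcomes $y=(y_0,\dots,y_k)$, with $y_0$ treated. The sensitivity analysis for the permutational t test [21] compares $y_0$ with its largest null expectation,
$$m_\Gamma(y)=\max_{w\in[1,\Gamma]^{k+1}}\frac{\sum_jw_jy_j}{\sum_jw_j}.$$

**Theorem 4.**

*(a) The permutational t test fails after propensity score matching for every $k\ge3$ and every $\Gamma>1$. It also fails for $k=2$ when $\Gamma+\Gamma^{-1}>3+\sqrt{28}$, which holds for $\Gamma\ge8.17$.*

*(b) Order the outcomes as $y_{(1)}\ge\dots\ge y_{(k+1)}$, and put*
$$c_\Gamma(y)=\sum_{j=1}^{k+1}(\gamma_j-\gamma_{j-1})\,y_{(j)},\qquad\gamma_j=\frac{\Gamma j}{\Gamma j+k+1-j}.$$
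*Then $E[y_0-c_\Gamma(y)]\le0$ at every balanced level with integrable outcomes, for every $k$.*

The correction in (b) agrees with $m_\Gamma$ for pairs and for binary outcomes.

#### 3.3.5 Doubly robust sensitivity analysis

We now allow both scores to be estimated. Define
$$\delta_e=\|\hat e-e\|_2+h_1,\qquad\delta_\Psi=\|\hat\Psi-\Psi\|_2+h_2,$$
with norms taken under the law of $X$. Let $\mathcal F$ record the pilot sample, the cell and treatment of each remaining individual, and the matching.

**Theorem 5.** *Run Algorithm 1, and suppose that $EY^2<\infty$ and $E\Psi(X)^2<\infty$.*

*(a) For every $n$ and $k$,*
$$E\Big[\sum_i\big(E[W_i\mid\mathcal F]\big)_+\;\Big|\;\text{pilot}\Big]\le4n\,\delta_e\,\delta_\Psi.$$

*(b) Suppose that $E(|Y|^3\mid X,T)\le C$, and that $\sum_iE[W_i^2\mid\mathcal F]\ge cn$ with probability tending to one, for constants $c,C>0$. If $\delta_e\delta_\Psi=o_p(n^{-1/2})$, then*
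$$\limsup\Pr(Z^*>z)\le1-\Phi(z)\qquad\text{for all }z>0.$$

*(c) Only linear ψ can be protected by the mean prognostic score alone. If (3) holds at every level on which Ψ is constant, then ψ is linear.*

At Γ = 1, a bias bound of product form is familiar from the covariance formula for reduced covariates [23]. Theorem 5 shows that the same product controls the analysis at every Γ. It requires no smoothness, no model for the outcome variance, and no estimate of any nuisance function beyond the two scores. For example, errors of order $o_p(n^{-1/4})$ suffice with $h_1=h_2=n^{-1/3}$.

## 4 Methodological Considerations

### 4.1 Choosing the Design and the Statistic Together

| Matching variable | Valid at the nominal Γ | Can fail |
|---|---|---|
| All covariates, or a score with prognostic levels | All of Rosenbaum's tests | None |
| Propensity score | M-statistics satisfying (2); Wilcoxon for continuous outcomes and $\Gamma\le1000$ | All other nondecreasing ψ; Noether; permutational t with $k\ge3$ |
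| Mean prognostic score alone | The studentized statistic $Z^*$ | Every nonlinear ψ |

An investigator who matches on the propensity score can still give extra weight to large differences. Suppose that $D\sim N(1/2,1)$ with no hidden bias. The design sensitivity is the limiting largest Γ at which the test rejects, and it equals $E\psi(D_+)/E\psi(D_-)$. It is 3.53 for the t statistic and 4.96 for $\psi(d)=d^2$. Both satisfy (2).

Any of Rosenbaum's tests can also be repaired by Theorem 1(c). If it rejects up to $\Gamma'$, then the conclusion withstands a bias of $\sqrt{\Gamma'}$ in model (1).

### 4.2 What the Prognostic Score Gains

Theorem 2 explains the two findings of [5] in the case of pairs. At a balanced level, the bias is
$$ED=\int\Big(\int y\,dP_x-\int y\,dQ_x\Big)\,d\mu_1(x).$$
Dividing that level into finer balanced levels leaves this average unchanged, when the treated population is held fixed. Adding the prognostic score therefore removes no hidden bias.

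However, the bound $ED\le\kappa E|D|$ is valid in both designs, with the same Γ. Prognostic matching tightens this bound whenever it reduces $E|D|$. The two reported values of Γ are thus on a common scale, and the larger one reflects a sharper bound on the same bias.

With three or more controls, Theorem 4 shows that the value reported after propensity score matching has no such general guarantee. This is a statement about the worst case. It does not show that any particular published value is too large.

## 5 Conclusions

Under hidden bias, the propensity and prognostic scores play different roles. The prognostic score preserves the sensitivity model. The propensity score preserves only some of its consequences, and for M-statistics these are described exactly by (2). Using both scores gives an analysis whose excess bias is at most a product of estimation errors. A pilot design can therefore improve the validity of a sensitivity analysis as well as its power.

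Some questions remain open. We have not settled the permutational t test with two controls below the threshold in Theorem 4, or Wilcoxon's test for continuous outcomes with $\Gamma>1000$. Our results concern constant effects, and do not cover hypotheses about an average effect. Theorem 5 uses a random pilot sample and matching within cells, and does not cover the optimal matching and covariate-dependent pilot selection used in [5].

## Mathematics Supplement

### S1 A two-stratum inequality

The positive results rest on the following lemma. Its proof starts from the binary representation of the hidden covariate that is standard in Rosenbaum's model [3]. It then applies the Cauchy–Schwarz inequality along a path of three edges, as in the series law for resistors.

**Lemma 1.** *Let ρ be a measurable pseudometric, and let σ be a measurable antisymmetric function with $|\sigma|\le1$. Put*
$$\langle P,Q\rangle=\iint\rho(y,z)^2\{\sigma(y,z)-\kappa\}\,dP(y)\,dQ(z).$$
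*If $(P,Q)$ and $(P',Q')$ belong to $\mathcal R_\Gamma$ and $\iint\rho^2\,dQ\,dQ'<\infty$, then*
$$\langle P,Q'\rangle+\langle P',Q\rangle\le0.$$

*Proof.* **Reduction to four points.** Let $L=dP/dQ$. Choose $\alpha\in(1/\Gamma,1)$ with $\alpha\le L\le\Gamma\alpha$. We may take $\alpha=\Gamma^{-1/2}$ if $L\equiv1$, and $\alpha=\operatorname{ess\,inf}L$ otherwise.

Write $L=\alpha\{1+(\Gamma-1)u\}$ with $0\le u\le1$, and put $q=\int u\,dQ$. Then $\alpha=1/\{1+(\Gamma-1)q\}$ and $0<q<1$. With the probability laws $Q^1=uQ/q$ and $Q^0=(1-u)Q/(1-q)$,
$$Q=(1-q)Q^0+qQ^1,\qquad P=\alpha(1-q)Q^0+\Gamma\alpha qQ^1.$$
Represent $(P',Q')$ in the same way, with β and $r$ in place of α and $q$. By symmetry, assume $q\le r$. Then $\beta\le\alpha<\Gamma\beta$.

Draw $y_j\sim Q^j$ and $z_l\sim Q'^{\,l}$ independently, for $j,l\in\{0,1\}$. Put $\ell_j=\Gamma^j\alpha$, $\ell'_l=\Gamma^l\beta$, $(q_0,q_1)=(1-q,q)$ and $(r_0,r_1)=(1-r,r)$. The quantity to be bounded is the expectation of
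$$\sum_{j,l}q_jr_l\,\rho(y_j,z_l)^2\big[(\ell_j-\ell'_l)\sigma(y_j,z_l)-\kappa(\ell_j+\ell'_l)\big].\tag{S1}$$
Each bracket is at most
$$\frac{2}{1+\Gamma}\big\{\max(\ell_j,\ell'_l)-\Gamma\min(\ell_j,\ell'_l)\big\}.$$
For $(j,l)=(1,0),(1,1),(0,1),(0,0)$, the expression in braces equals, respectively,
$$\Gamma(\alpha-\beta),\quad-\Gamma(\Gamma\beta-\alpha),\quad-\Gamma(\alpha-\beta),\quad-(\Gamma\beta-\alpha).$$

Put $d=r-q\ge0$ and $t=1+\Gamma q-r>0$. Then $\alpha-\beta=\alpha\beta(\Gamma-1)d$ and $\Gamma\beta-\alpha=\alpha\beta(\Gamma-1)t$. Hence (S1) is nonpositive provided that
$$c_0\rho(y_1,z_0)^2\le c_1\rho(y_1,z_1)^2+c_2\rho(z_1,y_0)^2+c_3\rho(y_0,z_0)^2,\tag{S2}$$
where
$$c_0=\Gamma d\,q(1-r),\quad c_1=\Gamma t\,qr,\quad c_2=\Gamma d\,(1-q)r,\quad c_3=t(1-q)(1-r).$$

**The path inequality.** If $d=0$, then (S2) is trivial. Otherwise, apply the triangle inequality along $y_1,z_1,y_0,z_0$, followed by the Cauchy–Schwarz inequality. This gives (S2) whenever $c_1^{-1}+c_2^{-1}+c_3^{-1}\le c_0^{-1}$. That condition holds, because
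$$\begin{aligned}
\Gamma q(1-q)r(1-r)\Big(\frac1{c_0}-\frac1{c_2}-\frac1{c_1}-\frac1{c_3}\Big)
&=\frac{(1-q)r-q(1-r)}{d}-\frac{(1-q)(1-r)+\Gamma qr}{t}\\
&=\frac{(1+\Gamma)\,q(1-r)}{t}>0.\qquad\blacksquare
\end{aligned}$$

### S2 A family of counterexamples

Fix $a,b>0$ and small $\varepsilon_1,\varepsilon_2>0$. Consider a balanced level with two equally likely strata. In stratum 1 the outcome is $a$ or $0$, and $Q_x(a)=2\varepsilon_1$. In stratum 2 it is $0$ or $-b$, and $P_x(-b)=2\varepsilon_2$. In both strata, the odds ratio in favor of the larger outcome among the treated is exactly Γ, so (1) holds.

Write $p_+,p_-$ for the masses that $P$ gives to $a,-b$, and $q_+,q_-$ for those of $Q$. Then
$$q_+=\varepsilon_1,\quad p_+=\frac{\Gamma\varepsilon_1}{1+2(\Gamma-1)\varepsilon_1},\quad p_-=\varepsilon_2,\quad q_-=\frac{\Gamma\varepsilon_2}{1+2(\Gamma-1)\varepsilon_2}.$$
In particular, as $\varepsilon=\max(\varepsilon_1,\varepsilon_2)\to0$,
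$$\frac{p_+q_-}{p_-q_+}\to\Gamma^2.\tag{S3}$$

Let $W(y_0;y_1,\dots,y_k)$ be symmetric in the controls and zero at the origin. Suppose that $EW=0$ whenever the outcome takes only two values and the odds ratio in favor of the larger is exactly Γ. Omitting controls whose outcome is zero, define
$$\begin{aligned}
I_1&=W(a;-b)-W(a;0)-W(0;-b),\\
I_2&=W(-b;a)-W(-b;0)-W(0;a),\\
I_3&=W(0;a,-b)-W(0;a)-W(0;-b),
\end{aligned}$$
where $I_3$ is needed only if $k\ge2$.

**Lemma 2.** *In this family,*
$$EW=k\varepsilon_1\varepsilon_2\{\Gamma^2I_1+I_2+(k-1)\Gamma I_3\}-\Gamma(\Gamma-1)\{\varepsilon_1^2W(a;0)+k\varepsilon_2^2W(0;-b)\}+O(\varepsilon^3).$$

*Proof.* The expectation is a polynomial $F(p_+,q_+,p_-,q_-)$ with no constant term. Its monomials that involve both a plus variable and a minus variable sum to
$$k\,p_+q_-I_1+k\,p_-q_+I_2+k(k-1)\,q_+q_-I_3+O(\varepsilon^3).$$
This gives the first term of the lemma.

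The remaining monomials sum to $F(p_+,q_+,0,0)+F(0,0,p_-,q_-)$. By hypothesis, $F(p^*,q_+,0,0)=0$ at $p^*=\Gamma\varepsilon_1/\{1+(\Gamma-1)\varepsilon_1\}$. We have
$$p_+-p^*=-\Gamma(\Gamma-1)\varepsilon_1^2+O(\varepsilon^3),\qquad\partial F/\partial p_+=W(a;0)+O(\varepsilon).$$
This gives the term in $\varepsilon_1^2$. The same argument for $q_-$, with $\partial F/\partial q_-=kW(0;-b)+O(\varepsilon)$, gives the term in $\varepsilon_2^2$. ∎

To obtain a failure, it is enough to find $EW>0$, where $W$ is the contribution of one set minus its largest null expectation. Indeed, the statistic then exceeds that expectation by an amount of order $N$, while its terms are bounded. The normal deviate diverges, and the exact upper bound on the p-value tends to zero by Hoeffding's inequality.

### S3 Theorem 1: Scores that preserve the model

**(a)** If $Q_x=Q$ almost everywhere, integrate $P_x(A)Q(B)\le\Gamma P_x(B)Q(A)$ against $\mu_1$.

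**(b)** Fix a measurable set $G$ of covariate values, and disjoint outcome sets $A$ and $A'$. For $x\in G$, let $dP_x/dQ_x$ be proportional to Γ on $A$ and to 1 elsewhere. For $x\notin G$, let it be proportional to 1 on $A'$ and to Γ elsewhere. These choices satisfy (1).

Define
$$R=\int\{1+(\Gamma-1)1_G(x)\}\,Q_x\,d\mu_1(x),\qquad\omega(A)=\int Q_x(A)^2\,d\mu_1(x).$$
For $q\in[0,1]$ we have
$$\frac{\Gamma q}{1+(\Gamma-1)q}\ge\Gamma q-\Gamma^2q^2,\qquad\frac{\Gamma q}{\Gamma-(\Gamma-1)q}\le q+\Gamma q^2.$$
Also, $P_x(A')\le Q_x(A')$ on $G$, and $P_x(A)\ge Q_x(A)$ off $G$. It follows that
$$P(A)\ge R(A)-\Gamma^2\omega(A),\qquad\Gamma P(A')\le R(A')+\Gamma\omega(A').$$
By hypothesis $(P,Q)\in\mathcal R_\Gamma$, so
$$\{R(A)-\Gamma^2\omega(A)\}\,Q(A')\le\{R(A')+\Gamma\omega(A')\}\,Q(A).\tag{S4}$$
This inequality no longer involves the $P_x$, and it holds for all disjoint $A,A'$.

Let $B$ be a Borel set, and let $J_j=[j/m,(j+1)/m)$ for $j\in\mathbb Z$. Sum (S4) over $A=B\cap J_j$ and $A'=B^c\cap J_l$. Since the $Q_x$ have no atoms, dominated convergence gives
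$$\sum_j\omega(J_j)\le\int\max_jQ_x(J_j)\,d\mu_1(x)\to0\qquad(m\to\infty).$$
Hence $R(B)Q(B^c)\le R(B^c)Q(B)$. Exchanging $B$ and $B^c$ gives equality, so $R$ is a multiple of $Q$.

Taking $G=\varnothing$ yields $\int Q_x\,d\mu_1=Q$. A general $G$ then yields $\int_GQ_x\,d\mu_1=\mu_1(G)Q$. Apply this to half-lines with rational endpoints to conclude that $Q_x=Q$ almost everywhere.

**(c)** Assumption (1) gives $P_x\le\Gamma Q_x$ and $Q_x\le\Gamma P_x$. Integrating against $\mu_1=\mu_0$ gives $P\le\Gamma Q$ and $Q\le\Gamma P$. Therefore $P(A)Q(B)\le\Gamma^2Q(A)P(B)$. Sharpness follows from (S3). ∎

### S4 Theorem 2: M-statistics

**Expectation.** By (2) and monotonicity, $\rho(y,z)=\sqrt{\psi(|y-z|)}$ is a pseudometric. Take $\sigma(y,z)=\operatorname{sgn}(y-z)$. At a balanced level with covariate law μ,
$$E[g_i(\sigma_i-\kappa)]=\frac12\iint\big\{\langle P_x,Q_{x'}\rangle+\langle P_{x'},Q_x\rangle\big\}\,d\mu(x)\,d\mu(x').$$
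This is nonpositive by Lemma 1, which proves (3).

Next let χ be concave and nondecreasing on $[0,\infty)$, with $\chi(0)=0$. The function $f(u)=\sqrt{\chi(u^2)}$ is nondecreasing, and $f(u)/u$ is nonincreasing. So $f$ is subadditive, and $\chi\circ\psi$ satisfies (2). Consequently,
$$E[\chi(g_i)(\sigma_i-\kappa)]\le0.\tag{S5}$$

**Finite samples.** The $i$th factor in (4) equals $1+\chi(g_i)(\sigma_i-\kappa)$, where
$$\chi(g)=\frac{\tanh\lambda g}{1+\kappa\tanh\lambda g}.$$
This χ is concave and nondecreasing. Thus (S5) and independence give (4).

**Large samples.** Rescale so that $V=1$. By the Lindeberg condition, we can choose $M\to0$ so slowly that $M^{-2}\sum_iE[g_i^2;\,g_i>M]\to0$. Replacing ψ by $\min(\psi,M)$ preserves (2). It also leaves $Z$ unchanged with probability tending to one. We may therefore assume that $g_i\le M$ and $\sum_iEg_i^2\to1$. Then $\sum_ig_i^2\to1$ in probability.

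Put $W_i=g_i(\sigma_i-\kappa)$ and $m=-\sum_iEW_i\ge0$. We have the identity
$$W_i^2=(1-\kappa^2)g_i^2-2\kappa\,g_i^2(\sigma_i-\kappa).$$
Apply (S5) with $\chi(g)=2Mg-g^2$ on $[0,M]$, extended as a constant beyond $M$. This gives $E[g_i^2(\sigma_i-\kappa)]\ge2M\,EW_i$. Hence
$$\sum_i\operatorname{Var}W_i\le1-\kappa^2+4\kappa Mm+o(1).$$

Along a subsequence with $m\to\infty$, Chebyshev's inequality gives $\Pr(\sum_iW_i>0)\to0$.

Along a subsequence with $m$ bounded, pass to a further subsequence on which the variance converges. The summands are uniformly small, so $\sum_i(W_i-EW_i)$ converges to a centered normal law, possibly degenerate, with variance at most $1-\kappa^2$. Since $m\ge0$, the asserted bound follows.

**Necessity.** Choose $a,b$ that violate (2), and put $\Delta=\psi(a+b)-\psi(a)-\psi(b)$. Then $\Delta>2\sqrt{\psi(a)\psi(b)}$.

Apply Lemma 2 with $k=1$ and $W=\psi(|D|)(\operatorname{sgn}D-\kappa)$. Here $I_1=(1-\kappa)\Delta$ and $I_2=-\Gamma(1-\kappa)\Delta$. Therefore
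$$EW=(1-\kappa)\Gamma(\Gamma-1)\{\Delta\varepsilon_1\varepsilon_2-\psi(a)\varepsilon_1^2-\psi(b)\varepsilon_2^2\}+O(\varepsilon^3).$$
The quadratic form is positive at some fixed positive ratio $\varepsilon_1/\varepsilon_2$. Thus $EW>0$ for small ε, and the test fails.

Finally, suppose that ψ vanishes near zero but not everywhere. Choose $a=b$ with $\psi(a)=0<\psi(2a)$. Only pairs with $|D|=2a$ receive a nonzero score. By (S3), their odds of a positive sign approach $\Gamma^2$. ∎

### S5 Theorem 3: Signed rank statistics

**(a)** If $\alpha\le L\le\Gamma\alpha$ and $\int L\,dQ=1$, integrate the inequality $(\sqrt L-\sqrt\alpha)(\sqrt{\Gamma\alpha}-\sqrt L)\ge0$. This gives
$$\int\sqrt L\,dQ\ge\frac{1+\alpha\sqrt\Gamma}{(1+\sqrt\Gamma)\sqrt\alpha}\ge\sqrt v.$$
The Hellinger affinity $\int\sqrt{dP\,dQ}$ is jointly concave in $(P,Q)$. Hence the same lower bound $\sqrt v$ holds at every balanced level.

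At such a level, let $L=dP/dQ$. The two outcomes of a pair, taken in random order, have law $\tfrac12\{L(y)+L(z)\}\,dQ(y)\,dQ(z)$. Given the level and the unordered outcomes, the sign $\sigma=\operatorname{sgn}D$ has conditional mean at most
$$\theta=\frac{|L(y)-L(z)|}{L(y)+L(z)}.$$
At each level, $E\sqrt{1-\theta^2}=(\int\sqrt L\,dQ)^2\ge v$.

Let $H$ be the distribution function of $|D|$ across all levels. Then $U=H(|D|)$ is uniform. Since $\varphi\theta+t\sqrt{1-\theta^2}\le\sqrt{\varphi^2+t^2}$,
$$E[\varphi(U)\sigma]\le\int_0^1\sqrt{\varphi(u)^2+t^2}\,du-tv<\kappa E\varphi(U).$$
By the Glivenko–Cantelli theorem and the law of large numbers, $N^{-1}\sum_ig_i(\sigma_i-\kappa)$ converges to a negative constant. Thus $Z\to-\infty$.

**Wilcoxon's score.** Note that $\kappa=2\sqrt{1-v}/(2-v)$, and that $\Gamma\le1000$ implies $v>0.11$.

First suppose $v\ge2/3$. Bound the integral in (5) by $\sqrt{1/3+t^2}$. Minimizing over $t$ bounds the left side by $\sqrt{(1-v^2)/3}$. This is less than $\kappa/2$ exactly when $(1+v)(2-v)^2<3$. That polynomial decreases in $v$ and equals $80/27$ at $v=2/3$, so (5) holds.

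For smaller $v$, use
$$\int_0^1\sqrt{u^2+t^2}\,du\le\frac12+\frac{t^2}2\Big(\frac12+\operatorname{arsinh}\frac1t\Big),\qquad\frac\kappa2=\frac12-\frac{v^2}{K(v)},$$
where $K(v)=2(2-v)(1+\sqrt{1-v})^2$ is decreasing. With $t=v/c$, condition (5) follows from
$$K(v)\Big\{\frac1c-\frac{1/2+\operatorname{arsinh}(c/v)}{2c^2}\Big\}>1.$$
The expression in braces increases with $v$. On $[0.4,\,2/3]$, take $c=3$, so that the product exceeds $6.63\times0.154>1$. On $[0.11,\,0.4]$, take $c=4.5$, so that it exceeds $10.07\times0.101>1$.

**(b)** Use two propensity levels.

- The first supplies a fraction π of the pairs. It is the family of Section S2 with $a=b=1$. By (S3), we can choose it so that $E[\sigma\mid|D|=2]=\kappa'>\kappa$.
- The second is a single stratum with outcomes $0$ and $3/2$, where $P(3/2)=Q(0)=\sqrt\Gamma/(1+\sqrt\Gamma)$. Its odds ratio is Γ. Its pairs have $D=0$ with probability $v/2\le1/2$, and its nonzero differences have mean sign exactly κ.

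Add independent uniform noise on $[0,1/10]$ to every outcome. This preserves (1) and makes the outcomes continuous. The absolute differences now lie in disjoint clusters around $0$, $1$, $3/2$ and $2$. The noise in a difference is symmetric, so within each nonzero cluster the sign is independent of $|D|$.

Choose $\pi<u_0-1/2$. With probability tending to one, the first two clusters receive score zero. Given the levels and the absolute differences, the signs are independent. Their means are κ in the third cluster and $\kappa'$ in the fourth.

The fourth cluster occupies a fixed positive fraction of the highest ranks. Hence, with probability tending to one, $\sum_ig_i(\sigma_i-\kappa)$ has conditional mean at least a positive multiple of $N$. Its conditional variance is $O(N)$, so the test fails.

**(c)** Use the same two levels without noise, and discard zero differences. As $\pi\to0$, the limiting scores of the pairs with $|D|=1$ and $|D|=2$ tend to $0$ and $\varphi(1)$, respectively. Pairs with $|D|=3/2$ contribute mean zero.

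The limiting mean contribution per original pair is therefore
$$\pi\{\varphi(1)(\kappa'-\kappa)(p_+q_-+p_-q_+)+o(1)\}.$$
This is positive for small π. ∎

### S6 Theorem 4: Multiple controls

**(a)** Apply Lemma 2 to $W=y_0-m_\Gamma(y)$. Its hypothesis holds: for a two-valued outcome with odds ratio Γ, $m_\Gamma$ is the conditional mean of $y_0$ given the unordered set.

Take $a=1$ and $b=\Gamma$. The value $m=m_\Gamma(y)$ solves $\Gamma\sum_j(y_j-m)_+=\sum_j(m-y_j)_+$. Consequently, $m_\Gamma$ equals

- $\Gamma/(\Gamma+k)$ at $(1,0,\dots,0)$;
- $-\Gamma/(\Gamma k+1)$ at $(-\Gamma,0,\dots,0)$;
- $0$ at $(1,-\Gamma,0,\dots,0)$.

Thus $W(1;0)=k/(\Gamma+k)$, $W(0;-\Gamma)=\Gamma/(\Gamma k+1)$, and
$$I_1=I_2=I_3=\frac{\Gamma(\Gamma-1)(k-1)}{(\Gamma+k)(\Gamma k+1)}.$$
Lemma 2 gives
$$\frac{EW}{k\Gamma(\Gamma-1)}=\frac{(k-1)\{\Gamma^2+1+(k-1)\Gamma\}}{(\Gamma+k)(\Gamma k+1)}\,\varepsilon_1\varepsilon_2-\frac{\varepsilon_1^2}{\Gamma+k}-\frac{\Gamma\varepsilon_2^2}{\Gamma k+1}+O(\varepsilon^3).$$

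Put $t=\Gamma+\Gamma^{-1}>2$. The quadratic form is positive at some positive ratio $\varepsilon_1/\varepsilon_2$ exactly when
$$(k-1)^2(t+k-1)^2>4(kt+k^2+1).$$
For $k\ge3$ this holds, because $(k-1)^2\ge4$ and
$$(t+k-1)^2-(kt+k^2+1)=(t-2)(t+k)>0.$$
For $k=2$ it reads $t^2-6t-19>0$, which is $t>3+\sqrt{28}$.

**(b)** Let $N(s)$ count the outcomes in the set that exceed $s$. Then
$$y_0-c_\Gamma(y)=\int\big\{1(y_0>s)-\gamma_{N(s)}\big\}\,ds.$$
The binary outcome $1(Y>s)$ satisfies (1). Apply (3) to it. With $p=P(Y>s)$ and $q=Q(Y>s)$, we obtain $p(1-q)\le\Gamma q(1-p)$. Hence, for $1\le j\le k$,
$$\Pr\{y_0>s\mid N(s)=j\}=\frac{jp(1-q)}{jp(1-q)+(k+1-j)q(1-p)}\le\gamma_j$$
whenever the conditioning event has positive probability. The integrand is zero when $N(s)$ is $0$ or $k+1$. Fubini's theorem completes the proof. ∎

### S7 Theorem 5: Double robustness

**(a)** Condition on the pilot sample. Put
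$$f(d)=d-\kappa|d|,\qquad b(x,x')=\iint f(y-z)\,dP_x(y)\,dQ_{x'}(z).$$
Lemma 1 with $\rho(y,z)=\sqrt{|y-z|}$ gives
$$b(x,x')+b(x',x)\le0.\tag{S6}$$

We need one further bound. The positive and negative parts of $y-\Psi(x)$ have equal integrals under $Q_x$. Also, $\alpha\le dP_x/dQ_x\le\Gamma\alpha$ for some α, and $(1-\kappa)\Gamma=1+\kappa$. It follows that
$$\int f\{y-\Psi(x)\}\,dP_x(y)\le0.$$
The function $f$ is concave and 2-Lipschitz. Jensen's inequality therefore gives
$$b(x,x')\le\int f\{y-\Psi(x')\}\,dP_x(y)\le2|\Psi(x)-\Psi(x')|.\tag{S7}$$

Now put $w(x,x')=e(x)\{1-e(x')\}$, so that $w(x,x')-w(x',x)=e(x)-e(x')$. Apply (S6) to the smaller of the two weights, and (S7) to their difference. This yields
$$w(x,x')b(x,x')+w(x',x)b(x',x)\le2|e(x)-e(x')|\,|\Psi(x)-\Psi(x')|.\tag{S8}$$

Consider a cell $c$ with probability $\pi_c$, covariate law $\mu_c$ and mean propensity $\bar e_c$. Given $\mathcal F$, a treated member and a control have covariates with joint law $w\,d\mu_c\,d\mu_c/\{\bar e_c(1-\bar e_c)\}$. Symmetrize, and apply (S8) and the Cauchy–Schwarz inequality. For any set $i$ in this cell,
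$$E[W_i\mid\mathcal F]\le\frac{2\,\mathrm{sd}_c(e)\,\mathrm{sd}_c(\Psi)}{\bar e_c(1-\bar e_c)},$$
where $\mathrm{sd}_c$ denotes the standard deviation under $\mu_c$.

The number of sets in the cell is at most the number of treated individuals in it, and at most the number of controls. Its expectation is therefore at most
$$n\pi_c\min(\bar e_c,1-\bar e_c)\le2n\pi_c\bar e_c(1-\bar e_c).$$
Summing over cells bounds the quantity in (a) by
$$4n\sum_c\pi_c\,\mathrm{sd}_c(e)\,\mathrm{sd}_c(\Psi)\le4n\,\|e-E(e\mid S)\|_2\,\|\Psi-E(\Psi\mid S)\|_2,$$
where $S$ is the cell. Conditional means minimize squared error, so we may replace them by the coordinates of the cell centers. The two norms are thus at most $\delta_e$ and $\delta_\Psi$.

**(b)** Given $\mathcal F$, the $W_i$ are independent and have uniformly bounded third absolute moments. Put $V=\sum_iE[W_i^2\mid\mathcal F]$. On the event $V\ge cn$, Lyapunov's condition holds with normalization $\sqrt V$, and $\sum_iW_i^2/V\to1$ in probability.

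Every subsequential conditional limit law of $V^{-1/2}\sum_i(W_i-E[W_i\mid\mathcal F])$ is therefore centered normal with variance at most one. By (a) and Markov's inequality,
$$V^{-1/2}\sum_i\big(E[W_i\mid\mathcal F]\big)_+\to0\quad\text{in probability}.$$
The asserted bound follows.

**(c)** Fix $a,b>0$, and take two equally likely covariate values $x$ and $x'$. Let $P_{x'}=Q_{x'}$ be the point mass at zero. On the points $(a,-b)$, let $Q_x$ have masses proportional to $(b,a)$, and let $P_x$ have masses proportional to $(\Gamma b,a)$. Then (1) holds and $\Psi(x)=\Psi(x')=0$.

Let $e(x)\to1$ and $e(x')\to0$. The left side of (3) converges to
$$\frac{(1+\kappa)\{b\psi(a)-a\psi(b)\}}{\Gamma b+a}.$$
Thus (3) forces $\psi(a)/a\le\psi(b)/b$ for all $a,b>0$, and ψ is linear. ∎
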